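\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Infinitely many non-uniform points]{Plane curves with infinitely many decomposable, non-uniform or quasi-Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\PD}{\mathbb P^{2*}}

\begin{document}
\begin{abstract}
We classify, in every characteristic, the irreducible plane curves with infinitely many outer points from which the projection is decomposable.
They are the curves parametrized by translates of additive polynomials, of non-prime degree, and one family of sextics in characteristic two.
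We then determine all curves which have a uniform outer point but violate the finiteness theorem of Pirola and Schlesinger on non-uniform points, and all curves with infinitely many quasi-Galois points.
No assumption is made on the singularities or on the Gauss map.
\end{abstract}
\maketitle

\section{Introduction}
This article determines when a plane curve has infinitely many projections with small Galois group.

Throughout, $C \subset \PP^2$ is an irreducible curve of degree $d \ge 4$ over an algebraically closed field $K$ of characteristic $p \ge 0$.
A point $P \in \PP^2$ is {\it outer} if $P \notin C$, and {\it inner} if it is a smooth point of $C$.
The projection $\pi_P: C \dashrightarrow \PP^1$ from $P$ is separable for all $P$ with at most one exception, which we disregard.
We write $G_P$ for the Galois group of its Galois closure, and $G[P]$ for the automorphism group of $K(C)/\pi_P^*K(\PP^1)$.
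The point $P$ is {\it uniform} if $G_P$ is the full symmetric group, {\it decomposable} if $\pi_P$ is a composite of two maps of degree at least two, and {\it Galois} if $\pi_P$ is a Galois covering.
Following Fukasawa, Miura and Takahashi \cite{fmt}, we call $P$ {\it quasi-Galois} if $G[P] \ne \{1\}$.
That notion was introduced as a step towards a systematic study of non-uniform points.

For $p=0$, such a study starts from the theorem of Yoshihara \cite{yoshihara} (for smooth curves) and Pirola--Schlesinger \cite{ps}: only finitely many points are non-uniform.
For $p>0$, the curves with infinitely many Galois points were classified by Fukasawa--Hasegawa \cite{fh} and Fukasawa \cite{fukasawa}.
The group $G_P$ at a {\it general} point has been studied in \cite{bkp, entin, kadets, rathmann}.
The locus where $G_P$ is smaller has dimension at most one, by Bertini's theorem (see \cite{poonen-slavov} for a general statement).
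Our subject is the one-dimensional part of this locus.
Two classes of curves will appear.

\begin{definition} \label{classes}
(1) The curve $C$ is {\it additive} if $p>0$ and $C$ has a birational parametrization $t \mapsto (\varphi_0(t):\varphi_1(t):\varphi_2(t))$ by polynomials without common zero, such that each $\varphi_i-\varphi_i(0)$ is an additive polynomial.
Then $d$ is a power of $p$.

(2) The curve $C$ is a {\it special sextic} if $p=2$ and $C$ is projectively equivalent to the curve parametrized by
$$ u \mapsto (u^2 : u^6+\alpha u^3+\beta u : 1), \qquad (\alpha, \beta) \ne (0,0). $$
\end{definition}

Our main results, proved in Sections 5, 6 and 7, are the following.
\begin{itemize}
\item There are infinitely many decomposable outer points if and only if $C$ is additive with $d>p$, or is a special sextic (Theorem \ref{decomposable}).
\item Assume that $C$ has a uniform outer point.
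There are infinitely many non-uniform points if and only if $C$ is an additive quartic, or a special sextic, or the double covering of the dual plane defined by the discriminant of the line sections of $C$ is
$$ w^2+w=r(a) \quad \mbox{or} \quad w^2+w=ab $$
in suitable affine coordinates $a, b$, where $r \in K(a)$.
If $d \ne 4, 6$, then all but finitely many non-uniform points lie on a single line or conic, and have $G_P=A_d$ (Theorem \ref{non-uniform}).
\item There are infinitely many outer quasi-Galois points if and only if $C$ is additive.
There is a similar classification for inner points (Theorems \ref{outer qG} and \ref{inner qG}).
\end{itemize}
In Section 3, we describe the infinite families of lines over which an arbitrary Galois covering of the plane becomes reducible (Theorem \ref{splitting}).
This rests on the Hodge index theorem, and replaces the use of biduality in \cite{ps}.
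In Section 4, we study the curves of Definition \ref{classes}.

Theorems \ref{decomposable} and \ref{non-uniform} give the form that the theorem of Pirola and Schlesinger takes in arbitrary characteristic.
The hypothesis of Theorem \ref{non-uniform} excludes only the curves for which every outer point is non-uniform; the other theorems apply to those curves as well.
Theorems \ref{outer qG} and \ref{inner qG} extend the classifications in \cite{fukasawa} and \cite{fh} from Galois to quasi-Galois points.
Two ideas are taken from \cite[Sections 3 and 4]{ps}: the normality in Lemma \ref{normal}, and the use of the theorem of de Franchis at the start of Section 5.
Lemma \ref{local} is close to the computation of inertia groups by Kadets \cite[Section 3]{kadets}.
We do not estimate the number of isolated non-uniform points.

\section{Preliminaries}
``Almost all'' means ``all but finitely many''.
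The lines through $P$ form a line $P^*$ in the dual plane $\PD$.
Note that the projections from two distinct points generate $K(C)$.

Let $\Gamma \subset \PP^2$ be an irreducible curve of degree $e \ge 2$.
The points of its normalization $\hat\Gamma$ are called {\it branches}, and $\ell \cdot \Gamma$ is the divisor cut out on $\hat\Gamma$ by a line $\ell$.
The curve $\Gamma$ is {\it strange with center $O$} if its dual curve $\Gamma^*$ is the line $O^*$, or equivalently, if the projection of $\Gamma$ from $O$ is inseparable.

\begin{fact}[see \cite{hefez}] \label{contact}
There is an integer $q(\Gamma) \ge 2$, equal to $2$ or to a power of $p$, such that the tangent line has contact of order $q(\Gamma)$ at almost all points of $\Gamma$.
If $p \ne 2$ and $q(\Gamma)=2$, then $\Gamma$ is not strange and its Gauss map is birational.
\end{fact}

\begin{remark} \label{general line}
Let $\ell$ be a general point of an irreducible curve $B \subset \PD$.
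If $B=S^*$, then the branches centered at $S$ contribute ${\rm mult}_S\Gamma<e$ to the degree of $\ell \cdot \Gamma$.
Every other branch on $\ell$ has multiplicity $1$ or $q(\Gamma)$ in $\ell \cdot \Gamma$, and the latter value occurs only if $B=\Gamma^*$.
\end{remark}

\begin{lemma} \label{divisible}
Let $p>0$.
If $\ell \cdot \Gamma$ is divisible by $p$ for a general point $\ell$ of an irreducible curve $B \subset \PD$, then $\Gamma$ is strange and $B=\Gamma^*$.
\end{lemma}

\begin{proof}
The line bundle $\mathcal O_{\hat\Gamma}(1)$ has finitely many $p$-th roots.
Hence infinitely many $\ell \in B$ are defined by $p$-th powers of sections of the same line bundle.
The projection from the intersection of any two of these lines is inseparable.
\end{proof}

\begin{fact}[de Franchis; see \cite{kani}] \label{de Franchis}
The field $K(C)$ is a separable extension of given degree of only finitely many subfields of positive genus over $K$.
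\end{fact}

\begin{fact}[\cite{fukasawa}] \label{Galois points}
If $C$ has infinitely many outer Galois points, then $p>0$ and, in suitable affine coordinates, $C$ is defined by $A(x)+B(y)=0$ with additive polynomials $A, B$.
Such an affine curve is a subgroup of $\mathbb G_a^2$ isomorphic to $\mathbb G_a$, so $C$ is additive.
\end{fact}

\begin{fact}[see {\cite[Section 7.7]{dm}}] \label{actions}
Apart from the natural action, the doubly transitive actions of $S_d$ $(d \ge 4)$ on $e \ge 3$ points are four in number.
They have $(d,e)=(4,3), (5,6), (6,6), (6,10)$, with point stabilizers $D_8$, ${\rm AGL}_1(5)$, ${\rm PGL}_2(5)$, $S_3 \wr S_2$ respectively.
\end{fact}

For any irreducible plane curve $\Gamma$, let $I_\Gamma \subset \hat\Gamma \times \PD$ be the surface of pairs $(R, \ell)$ such that $\ell$ contains the center of $R$.
It is a $\PP^1$-bundle over $\hat\Gamma$.
If $\Gamma$ is a line, then $K(I_\Gamma)=K(\PD)$.
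If $e \ge 2$, then $I_\Gamma \to \PD$ is finite and separable of degree $e$.
Near a branch $(x(t), y(t))$ it is given by $(t,a) \mapsto (a, y(t)-ax(t))$, with Jacobian $y'-ax'$ up to sign.
Therefore its discriminant divisor is
\begin{equation} \label{discriminant}
\mathcal D_\Gamma=n_\Gamma \Gamma^*+\sum_{S \in \Gamma} \kappa_S S^*
\end{equation}
(cf. \cite[Section 2]{ps}).
Here $n_\Gamma$ is the degree of the Gauss map, and $\kappa_S$ is the sum of $\min\{{\rm ord}\, x', {\rm ord}\, y'\}$ over the branches centered at $S$.

Let $W_\Gamma$ be the normalization of $\PD$ in the Galois closure of $K(I_\Gamma)$, and let $G(\Gamma) \subset S_e$ be the Galois group.
The inverse image of $P^*$ in $I_C$ consists of the graph of $\pi_P$ and of the fibers over the branches centered at $P$.
Hence, for an inner or outer point $P$, the group $G_P$ is the stabilizer in $G(C)$ of a component of the inverse image of $P^*$ in $W_C$.
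By Bertini's theorem, $C$ has a uniform outer point if and only if $G(C)=S_d$.

\section{Fundamental results}
In this section, $\theta: W \to \PD$ is any finite Galois covering with group $G$, where $W$ is normal and irreducible.
A point $P$ is {\it exceptional} for $W$ if $P^*$ is not in the branch locus and $\theta^{-1}(P^*)$ is reducible.
An irreducible curve is {\it exceptional} if it contains infinitely many exceptional points.
The exceptional points form a constructible set \cite[9.7.7]{ega}, which is not dense by Bertini's theorem.
So there are finitely many exceptional curves, and they contain almost all exceptional points.

We write $\Gamma \prec W$ if $K(I_\Gamma)$ can be embedded in $K(W)$ over $K(\PD)$.
In this case, the set $\Omega_\Gamma$ of all such embeddings is a transitive $G$-set with $\deg \Gamma$ elements.
Every line $\Gamma$ satisfies $\Gamma \prec W$.

\begin{lemma} \label{normal}
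Let $K(I_\Gamma) \subset K(W)$, let $H={\rm Gal}(K(W)/K(I_\Gamma))$, and let $E$ be the algebraic closure of $K(\Gamma)$ in $K(W)$.
Let $N$ be the normal subgroup of $H$ which acts trivially on $E$.
Then, for almost all $P \in \Gamma$, $N$ is the stabilizer of a component of $\theta^{-1}(P^*)$.
\end{lemma}

\begin{proof}
Let $B$ be the curve with function field $E$.
A general fiber $Z$ of $W \dashrightarrow B$ is irreducible, and is a component of $\theta^{-1}(P^*)$ for a general $P \in \Gamma$.
The image of $Z$ in $I_\Gamma$ is mapped isomorphically onto $P^*$, so the stabilizer of $Z$ lies in $H$.
It is therefore the stabilizer in $H$ of a general point of $B$, which is $N$.
\end{proof}

\begin{theorem} \label{splitting}
An irreducible curve $\Gamma$ of degree at least two is exceptional for $W$ if and only if $\Gamma \prec W$.
\end{theorem}

\begin{proof}
The if part follows from Lemma \ref{normal}, since $H \ne G$.

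Let $\Gamma$ be exceptional.
We spread out a component of $\theta^{-1}(P^*)$ from the geometric generic point $P$ of $\Gamma$.
This gives a smooth irreducible curve $T$, a non-constant morphism $T \to \Gamma$, $t \mapsto P_t$, and a prime divisor $\mathcal Z \subset W \times T$, such that each fiber $Z_t$ is, as a cycle, one component of $\theta^{-1}(P_t^*)$.
After shrinking $T$, all $Z_t$ have the same stabilizer $N \ne G$.
Since $\Gamma$ is not a line, a point of $\PD$ lies on only finitely many $P_t^*$.
So we can also assume that no $Z_t$ contains a singular point of $W$.
The curves $Z_t$ then have a common numerical class $z$ on the minimal resolution of $W$, on which $G$ acts.

Take general $t, t' \in T$.
The lines $P_t^*$ and $P_{t'}^*$ meet transversally at the point $\ell=\overline{P_tP_{t'}}$, which is a general point of $\PD$.
Thus $\theta$ is \'etale over $\ell$, and
$$ \Sigma=Z_t \cap \theta^{-1}(\ell), \qquad \Sigma'=Z_{t'} \cap \theta^{-1}(\ell) $$
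are orbits of $N$.
For each $g \in G$, we have $(gz) \cdot z=\#(g\Sigma \cap \Sigma')$.
Two orbits of $N$ are equal or disjoint.
If $\Sigma=\Sigma'$, then $z^2=(gz)^2=|N|>0$ and $(gz) \cdot z=0$ for $g \notin N$.
This contradicts the Hodge index theorem.
Therefore $z^2=0$, and $Z_t \cap Z_{t'}=\emptyset$ whenever $P_t \ne P_{t'}$.

It follows that the image of $\mathcal Z$ in $W \times_{\PD} I_\Gamma$ projects injectively and dominantly to $W$.
This projection is generically \'etale, because $I_\Gamma \to \PD$ is.
Hence it is birational, and we obtain a rational map $W \dashrightarrow I_\Gamma$ over $\PD$.
\end{proof}

\begin{lemma} \label{transitive}
Let $\Gamma, \Gamma' \prec W$ be distinct curves of degree at least two.
Then $G$ is doubly transitive on $\Omega_\Gamma$, and transitive on $\Omega_\Gamma \times \Omega_{\Gamma'}$.
In particular, the $G$-sets $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are not isomorphic.
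\end{lemma}

\begin{proof}
Two distinct points determine a line.
So, over a dense open subset of $\PD$, the scheme $I_\Gamma \times_{\PD} I_{\Gamma'}$ is open in $\Gamma \times \Gamma'$, and the complement of the diagonal in $I_\Gamma \times_{\PD} I_\Gamma$ is open in $\Gamma \times \Gamma$.
Both are irreducible.
\end{proof}

We also need a local version.

\begin{lemma} \label{local}
Let $\Gamma, \Gamma' \prec W$ be curves of degree at least two, possibly equal.
Let $J \subset G$ be the stabilizer of a point of $W$ over $\ell \in \PD$.
\begin{itemize}
\item[(1)] The orbits of $J$ on $\Omega_\Gamma$ correspond to the branches in $\ell \cdot \Gamma$, and their lengths are the multiplicities in this divisor.
\item[(2)] If orbits $\Phi \subset \Omega_\Gamma$ and $\Phi' \subset \Omega_{\Gamma'}$ belong to branches with different centers, then $J$ is transitive on $\Phi \times \Phi'$.
\item[(3)] If $\Phi$ belongs to a smooth branch and $\#\Phi \ge 2$, then $J$ is doubly transitive on $\Phi$.
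\item[(4)] If $p>0$ and $\ell$ is a general point of a curve, then $J$ has a normal Sylow $p$-subgroup.
\end{itemize}
\end{lemma}

\begin{proof}
The complete local ring of $W$ at the chosen point is Galois over that of $\PD$, with group $J$.
Since $I_\Gamma$ is a quotient of $W$, and is flat over $\PD$ with fiber $\ell \cdot \Gamma$, we have (1).
The orbits of $J$ on $\Phi \times \Phi'$ correspond to the formal components of $I_\Gamma \times_{\PD} I_{\Gamma'}$ at the point given by the two branches.
In case (2), this scheme is locally isomorphic to the smooth surface $\hat\Gamma \times \hat\Gamma'$.
In case (3), write the branch as $y=h(x)$.
The scheme is then given by $h(x_1)-h(x_2)=a(x_1-x_2)$, and has two smooth components.
In case (4), $J$ is the inertia group of a prime divisor, and the assertion is standard \cite[Chapter V, Section 10]{zs}.
\end{proof}

\section{Additive curves and special sextics}

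\begin{proposition} \label{additive}
An additive curve has infinitely many outer quasi-Galois points.
If $d>p$, then it has infinitely many decomposable outer points.
\end{proposition}

\begin{proof}
Put $\varphi=(\varphi_0, \varphi_1, \varphi_2)$ and $\psi=\varphi-\varphi(0)$.
The point $P(s)$ with coordinates $\psi(s)$ moves with $s$, since $C$ is not a line.
As $\varphi(t+s)=\varphi(t)+\psi(s)$, the translation by $s$ is an element of order $p$ in $G[P(s)]$.
Since $p \nmid d-1$, the point $P(s)$ is not inner.
\end{proof}

\begin{proposition} \label{sextic}
Let $C$ be a special sextic, with parameters $(\alpha, \beta)$.
\begin{itemize}
\item[(1)] There are infinitely many decomposable outer points.
\item[(2)] $G(C)=S_6$.
\item[(3)] If $\alpha=0$, then there is a special sextic $C' \ne C$ with $C' \prec W_C$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $x=u^2$ and $y=u^6+\alpha u^3+\beta u$.
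For general $\lambda \in K$, put
$$ \omega=\lambda^3+\alpha, \qquad A=u^3+\lambda u^2+\beta\lambda^{-2}, \qquad B=\lambda^2u+\omega. $$
Then $A$ and $B$ are coprime, and
$$ B^2=\lambda^4x+\omega^2, \qquad A^2+AB=y+\lambda\omega x+\beta\omega\lambda^{-2}+\beta^2\lambda^{-4}. $$
Hence $(A/B)^2+A/B$ is the projection from the outer point
$$ P(\lambda)=(\omega^2 : \lambda\omega^3+\beta\lambda^2\omega+\beta^2 : \lambda^4). $$
This proves (1).

If $\alpha \ne 0$, then $u^2=\beta/\alpha$ gives a cusp of multiplicity two, different from the strange center $(0:1:0)$.
By Lemma \ref{local}(1), a general line through this cusp gives a transposition in the doubly transitive group $G(C)$.
So $G(C)=S_6$.

If $\alpha=0$, we can assume that $\beta=1$.
The points $P(\lambda)=(\lambda^6:\lambda^{10}+\lambda^5+1:\lambda^4)$ form a curve $\Gamma$ of degree ten, which is exceptional for $W_C$ because $G(C)$ is primitive.
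By Theorem \ref{splitting} and Lemma \ref{transitive}, $90$ divides $|G(C)|$, so $G(C) \supset A_6$.
Now let $u_1, \ldots, u_6$ be the roots of $u^6+au^2+u+b$ over $\mathbb Z[a,b]$.
By Newton's identities, the discriminant $-\prod_i(1+2(3u_i^5+au_i))$ is congruent to $1+4(ab+1)$ modulo $8$.
It is also congruent to $\prod_{i<j}(u_i+u_j)^2 \cdot (1+4\epsilon)$, where $\epsilon=\sum_{i<j}u_iu_j/(u_i+u_j)^2$.
In characteristic two, the fixed field of the even permutations is given by $w^2+w=\epsilon$ (see \cite{berlekamp}), and hence by $w^2+w=ab+1$.
This equation is irreducible over $K(a,b)$, and (2) follows.

The exchange of the first and third coordinates preserves $\Gamma$ (replace $\lambda$ by $1/\lambda$), and maps $C$ to a curve $C' \ne C$.
Since $S_6$ acts faithfully on $\Omega_\Gamma$, we have $W_C=W_\Gamma=W_{C'}$.
\end{proof}

\section{Curves with infinitely many decomposable points}
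Assume that $C$ has infinitely many decomposable outer points.
They are exceptional for $W_C$, since $G(C)$ is primitive.
So infinitely many of them lie on an irreducible curve $\Gamma \ne C$.
Let $k$ be a separable closure of $K(\Gamma)$, let $P=(x_0:y_0:1) \in \Gamma(k)$ be the generic point, and let
$$ \pi=\frac{y-y_0}{x-x_0} \in k(C). $$
The Galois group of $\pi$ over $k$ is that of $\pi_Q$ for almost all $Q \in \Gamma(K)$.
Hence there is a field strictly between $k(\pi)$ and $k(C)$, and we fix any such field.
If it had positive genus, then by specialization and Fact \ref{de Franchis}, two distinct projections would lie in the same proper subfield of $K(C)$.
This is impossible.
Therefore
$$ \pi=g(f), \qquad f \in k(C), \quad \deg f \ge 2, \quad n:=\deg g \ge 2, $$
where $g$ is a rational function over $k$, and $f$ and $g$ are separable.

A fiber of $f: \hat C_{\bar k} \to \PP^1_{\bar k}$ is called {\it fixed} if it is supported on points defined over $K$.
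We make two observations.
\begin{itemize}
\item[(F1)] At most one fiber is fixed, and $k(f) \cap K(C)=K$.
\item[(F2)] A fiber which is mapped, as a scheme, to a reduced point of $\PP^2$ is fixed.
\end{itemize}
Indeed, two fixed fibers would give $k(f)=k(f_0)$ with $f_0 \in K(C)$, and then almost all $\pi_Q$, $Q \in \Gamma$, would lie in $K(f_0)$.
A non-constant element of $k(f) \cap K(C)$ would give infinitely many fixed fibers.
In (F2), the image point must be a singular point of $C$, since $\deg f \ge 2$.

We will differentiate the equation $\pi=g(f)$ along $\Gamma$.
Let $\partial$ be a non-zero derivation of $k$ over $K$; it is unique up to a factor in $k^\times$.
We extend it to $k(C)$ by $\partial(K(C))=0$.
It does not increase the order of a pole at a point defined over $K$, and $\partial h$ is regular wherever $h$ is.
For a rational function $F$ over $k$, we have
$$ \partial(F(f))=F'(f)\partial f+F^\partial(f), $$
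where $F^\partial$ is obtained by letting $\partial$ act with the variable held constant.

\begin{lemma} \label{dichotomy}
If no fiber is fixed, then $p=n=2$, and the tangent line $T_P\Gamma$ cuts out twice a fiber of $f$ on $\hat C$.
\end{lemma}

\begin{proof}
With general coordinates on $\PP^2$ and a general generator $f$ of $k(f)$, we can assume that $\partial x_0=1$, and that $v$ and $g(v)$ are finite for each ramification point $v$ of $g$.
Put $\rho=\partial y_0$ and $z=1/(x-x_0)$.
The line $T_P\Gamma$ is given by $\pi=\rho$.
Since $\partial\pi=(\pi-\rho)z$, we have
$$ z=\frac{g'(f)}{g(f)-\rho}\,\partial f+\frac{g^\partial(f)}{g(f)-\rho}. $$
Suppose that ${\rm ord}_v\, g'>{\rm ord}_v(g-\rho)$ at a ramification point $v$.
Then the first term vanishes on the scheme $f^{-1}(v)$.
Since $z$ is regular there, so is the second term, which is a function of $f$.
Thus both affine coordinates $\pi$ and $z$ of $\PP^2$ are constant on $f^{-1}(v)$, and this fiber is fixed by (F2).

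Therefore ${\rm ord}_v\, g' \le {\rm ord}_v(g-\rho)$ at each ramification point.
The Hurwitz formula gives $2n-2 \le n$.
So $g$ is a double covering branched only over $\rho$, and $p=2$.
\end{proof}

\begin{proposition} \label{fixed fiber}
If some fiber is fixed, then $C$ is additive.
\end{proposition}

\begin{proof}
We can assume that the fixed fiber $D$ is the polar divisor of $f$.
Since $\mathcal O_{\hat C}(1) \cong \mathcal O_{\hat C}(nD)$, we can regard the homogeneous coordinates $X, Y, Z$ as elements of $K(C)$ with poles bounded by $nD$.
Let $U$ be their span over $K$.
The linear forms vanishing at $P$ become polynomials in $f$ of degree at most $n$, and the degree $n$ is attained.
Let $\partial x_0=1$ and $\rho=\partial y_0$, and write
$$ \ell_1=X-x_0Z=g_1(f), \qquad \ell_0=Y-y_0Z-\rho\ell_1=g_0(f). $$
Applying $\partial$, we obtain
$$ g_1'(f)\partial f+g_1^\partial(f)=-Z, \qquad g_0'(f)\partial f+g_0^\partial(f)=-(\partial\rho) g_1(f). $$
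Since $\ell_0, \ell_1, Z$ generate $k(C)$, we have $Z \notin k(f)$.
Hence $g_1' \ne 0$ and $\partial f \notin k(f)$, and then $g_0'=0$.
On the fiber over a root of $g_1'$, the three functions $\ell_0, \ell_1, Z$ would be constant, against (F1) and (F2).
Therefore
\begin{equation} \label{derivatives}
g_0'=0, \qquad g_1'=c \in k^\times, \qquad Z+c\,\partial f \in k[f].
\end{equation}
One of $g_0, g_1$ has degree $n \ge 2$.
So $p>0$, and $p$ divides $n$ and $d$.

First, let $\Gamma$ be a line.
Then $\ell_0 \in U$, so $g_0$ is constant by (F1).
Thus $g$ is equivalent to $g_1$, which is an \'etale covering of $\mathbb A^1$.
By Lemma \ref{normal}, the Galois group $N$ of $\pi$ is an imprimitive normal subgroup of the doubly transitive group $G(C)$.
The orbits of a point stabilizer of $N$ on the remaining points have equal length, so $N$ is regular or a Frobenius group \cite[Theorem 10.4]{wielandt}.
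Suppose that it is a Frobenius group, with kernel $V$.
Every intransitive normal subgroup of $N$ lies in $V$, so $N/V$ is a quotient of the Galois group of $g_1$.
Its order divides $d-1$.
This is impossible, since $\mathbb A^1$ has no non-trivial \'etale Galois covering of degree prime to $p$.
Hence $N$ is regular, almost all points of $\Gamma$ are Galois, and $C$ is additive by Fact \ref{Galois points}.

Next, assume that $\Gamma$ is not a line.
Then no non-zero form in $U$ vanishes at $P$.
Let $U_0=\{h \in U \mid {\rm d}h=0\}$.
By (\ref{derivatives}), $\ell_0 \in U_0 \otimes k$, so $\dim U_0 \ge 2$.
Since $U$ generates $K(C)$, we have $\dim U_0=2$.
Let $q$ be the largest power of $p$ such that $U_0 \subset K(C)^q$, and let $A^q, B^q$ be a basis of $U_0$.
A multiple of $\ell_0$ has the form $A^q+\nu^{q'}B^q$, where $q' \ge 1$ is a power of $p$, $\nu \in k$ and $\partial\nu \ne 0$.
Since $k(C)/k(f)$ is separable, the root of order $\min\{q, q'\}$ of this function is again a polynomial $F(f)$.

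If $q>q'$, then $F(f)=A^{q/q'}+\nu B^{q/q'}$, and so $F'=0$.
Applying $\partial$, we find that $B^{q/q'}$, and hence $A^{q/q'}$, lies in $k(f)$.
This contradicts (F1).
If $q<q'$, then $F(f)=A+\nu^{q'/q}B$, and $F' \ne 0$ by the choice of $q$.
Applying $\partial$, we find that $\partial f \in k(f)$, which is false.
Therefore $q=q'$, $F(f)=A+\nu B$, and
\begin{equation} \label{root}
(\partial\nu) B=F'(f)\partial f+F^\partial(f).
\end{equation}

Choose two distinct $k(f)$-embeddings of $k(C)$ in an algebraic closure of $k(f)$, and let $\Delta h$ be the difference of the two images of $h$.
Then
$$ (\Delta X, \Delta Y, \Delta Z)=\Delta Z \cdot (x_0, y_0, 1), \qquad \Delta Z \ne 0. $$
Hence $(\Delta B)^q=c_1\Delta Z$, where $c_1 \in k^\times$ is the value of the linear form $B^q$ at $(x_0, y_0, 1)$.
By (\ref{derivatives}) and (\ref{root}), $c(\partial\nu)\Delta B=-F'(f)\Delta Z$.
It follows that
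$$ F'(f)(\Delta B)^{q-1}=-cc_1\partial\nu \in k^\times. $$
Since $B$ is regular outside $D$, the element $\Delta B$ is integral over $k[f]$.
So $F'$ is a constant, and $\Delta B$ and $\Delta Z$ are algebraic over $k$.

Let $C_1 \subset \mathbb A^3 \setminus \{0\}$ be the image of the finite morphism $(X,Y,Z): \hat C \setminus D \to \mathbb A^3$.
We have shown that $C_1$ is preserved by the translation by $\Delta Z \cdot (x_0, y_0, 1)$, a vector in $\bar k^3 \setminus K^3$.
Hence the algebraic group of translations preserving $C_1$ has positive dimension.
So $C_1$ is a coset of a connected one-dimensional subgroup of $\mathbb G_a^3$.
This subgroup is isomorphic to $\mathbb G_a$, and $C$ is additive.
\end{proof}

\begin{proposition} \label{no fixed fiber}
If no fiber is fixed, then $C$ is an additive quartic or a special sextic.
In the latter case, $f$ is not a Galois covering.
\end{proposition}

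\begin{proof}
By Lemma \ref{dichotomy}, $p=n=2$ and $T_P\Gamma \cdot C=2D$ for a fiber $D$ of $f$.
Since $D$ is not fixed, $\Gamma$ is not a line.
By Lemma \ref{divisible}, $C$ and $\Gamma$ are strange with the same center $O$.
Take coordinates with $O=(0:1:0)$.
Then $x=u^2$ and $x_0=\nu^2$ with $u \in K(C)$ and $\nu \in k$, while ${\rm d}y \ne 0$ and $\partial y_0 \ne 0$.
The divisor $D$ is the sum of the zero divisor of $u+\nu$ and a divisor supported over $O$, so it is defined over $k$.
We take it as the polar divisor of $f$.
Then $\pi$ is a separable quadratic polynomial in $f$.
After an affine change of $f$, there is $c \in k^\times$ with
\begin{equation} \label{AS}
f^2+f=c\pi=c\,\frac{y+y_0}{(u+\nu)^2}, \qquad \partial f=(\partial c)\pi+\frac{c\,\partial y_0}{(u+\nu)^2}.
\end{equation}

Let $R$ be a zero of $u+\nu$.
Write $u=w^{2^j}$ with ${\rm d}w \ne 0$, and expand in the local parameter $w-w(R)$.
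Then $f$ has a pole of order $2^j$, and $\pi$ has a non-zero term of odd degree $1-2^{j+1}$.
By (\ref{AS}), $j=0$.
Thus $u$ is separable, and the $\deg u$ points $R$ are $k$-rational.
Put $y'={\rm d}y/{\rm d}u$.
Comparing the polar parts at $R$, and then applying $\partial$, we obtain
$$ y(R)+y_0=c\,y'(R)^2, \qquad (\partial\nu) y'(R)+\partial y_0=(\partial c) y'(R)^2. $$
By the first equation, $R$ is determined by $y'(R)$.
By the second, $\deg u \le 2$; moreover, if $\partial c=0$, then $\deg u=1$ and $\partial\nu \ne 0$.

Assume that $d=4$.
Then $C$ is rational: either $\deg u=1$, or $u$ and $f$ define distinct pencils in the linear system $|D|$ of degree two.
The forms vanishing at $O$ are squares of binary quadratic forms.
The group ${\rm GL}_2(K)$ is transitive on the non-zero binary quartics modulo squares.
Hence, for a suitable parameter $t$, all three coordinates lie in the span of $1, t, t^2, t^4$.
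So $C$ is additive.

Assume that $d>4$.
Then ${\rm mult}_OC=d-2\deg u>0$.
At a branch centered at $O$, the function $\pi$ has a pole of twice the order of that of $f$.
By the second equation of (\ref{AS}), $\partial c=0$.
Therefore $K(C)=K(u)$ and $\partial\nu \ne 0$.

Every M\"obius change of $u$ is induced by a change of coordinates fixing $O$.
So let $u=\infty$ be a branch centered at $O$.
There we expand $f=\sum_{i \le h}f_iu^i$ and $y=\sum_{i \le 2h+2}\eta_iu^i$, where $h \ge 1$, $f_i \in k$, $\eta_i \in K$ and $\eta_{2h+2} \ne 0$.
By (\ref{AS}), $\partial f_i=0$ for $i \ge 1$.
If $h \ge 3$, then
$$ f_h^2=c\eta_{2h+2}, \qquad f_{h-1}^2=c(\eta_{2h}+\nu^2\eta_{2h+2}). $$
So $f_{h-1}/f_h \in \nu+K$, against $\partial\nu \ne 0$.
If $h=1$, then $f_1^2=c\eta_4$ and $f_1=c\eta_3$, so $c \in K$.
If $h=2$, then $\eta_5=0$, $f_2^2=c\eta_6$, $f_2+f_1^2=c(\eta_4+\nu^2\eta_6)$ and $f_1=c\eta_3$, so that
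$$ \eta_6=c(\eta_4+\nu^2\eta_6)^2+c^3\eta_3^4. $$
In both cases, $1/c$ is integral over $K[\nu]$.

Suppose that there is a second branch centered at $O$; we can assume that it is $u=0$.
The exchange of $X$ and $Z$ replaces $u, \nu, \pi, c$ by $1/u$, $1/\nu$, $\nu^2\pi+y_0$, $c/\nu^2$.
So $\nu^2/c$ is integral over $K[1/\nu]$.
Then $1/c$ has no pole on the complete curve with function field $K(\nu, c)$, and it vanishes at the poles of $\nu$.
This is absurd.

Hence the branch is unique, $y$ is a polynomial in $u$, and $d=2h+2$.
So $h=2$ and $\eta_5=0$.
A translation of $u$ removes the term $u^4$, and $C$ is a special sextic.
The fiber $D=R+2\cdot\infty$ has unequal multiplicities, so $f$ is not Galois.
\end{proof}

Combining Propositions \ref{additive}, \ref{sextic}(1), \ref{fixed fiber} and \ref{no fixed fiber}, we obtain our first classification.

\begin{theorem} \label{decomposable}
An irreducible plane curve of degree $d \ge 4$ has infinitely many decomposable outer points if and only if it is additive with $d>p$, or is a special sextic.
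\end{theorem}

\section{Curves with infinitely many non-uniform points}
In this section, we assume that $G(C)=S_d$.
We put $W=W_C$, and call $W^+=W/A_d \to \PD$ the {\it discriminant covering}.

\begin{lemma} \label{double}
The covering $W^+$ has at most one exceptional curve, and such a curve is a line or a conic.
It exists if and only if, in suitable affine coordinates $a, b$ on $\PD$, the field $K(W^+)$ is given by
\begin{equation} \label{special}
w^2+w=r(a) \ \mbox{ with } r \in K(a), \qquad \mbox{or} \qquad w^2+w=ab.
\end{equation}
For $p \ne 2$, this means that the components of odd multiplicity in the divisor $\mathcal D_C$ of {\rm (\ref{discriminant})} form a union of concurrent lines or a smooth conic.
\end{lemma}

\begin{proof}
By Lemma \ref{normal}, a line $\Gamma$ is exceptional if and only if $K(W^+)$ contains a quadratic extension of $K(\Gamma)=K(a)$.
By Theorem \ref{splitting}, any other curve $\Gamma$ is exceptional if and only if it is a conic and $K(W^+)=K(I_\Gamma)$.
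The latter field is given by $av^2+v=b$, and we put $w=av$.
For $p \ne 2$, a double covering of the plane is determined by its branch curve, which here is the odd part of $\mathcal D_C$.

Suppose that $\Gamma_1 \ne \Gamma_2$ are exceptional, and let $E_i$ be the algebraic closure of $K(\Gamma_i)$ in $K(W^+)$.
Then $[E_i:K(\Gamma_i)]\deg\Gamma_i=2$.
The map $\Gamma_1 \times \Gamma_2 \dashrightarrow \PD$ has degree $\deg\Gamma_1\deg\Gamma_2$, so $E_1E_2$ has degree four over $K(\PD)$.
This is impossible.
\end{proof}

Next we deal with the outer automorphism of $S_6$.

\begin{proposition} \label{twin}
Let $d=6$.
If there is a sextic $\Gamma \ne C$ with $\Gamma \prec W$, then $C$ is a special sextic.
\end{proposition}

\begin{proof}
By Lemma \ref{transitive}, $\Omega=\Omega_C=\{1, \ldots, 6\}$ and $\Omega'=\Omega_\Gamma$ are the two different actions of $S_6$ on six points.
Hence $W_\Gamma=W$, and the hypothesis is symmetric in $C$ and $\Gamma$.
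We use two standard properties of these actions.
The stabilizer $\langle(12)\rangle \times S_4$ of $\{1,2\}$ acts on $\Omega'$ as on the faces of a cube, with $S_4$ acting by rotations and $(12)$ by the central symmetry.
In particular, $A_4$ is transitive on $\Omega'$.
Also, a non-trivial element with fixed points in both sets moves at least four points of each.
By (\ref{discriminant}), Remark \ref{general line} and Lemma \ref{local}(1), the latter property implies the following.
\begin{itemize}
\item[($*$)] Each component of the branch locus of $W$, other than $C^*$ and $\Gamma^*$, is a line $S^*$, where $S$ has multiplicity at least four on both curves.
\end{itemize}
A sextic with a point of multiplicity at least four has no other point of multiplicity at least three.

Let $\ell$ be the tangent line at a general point $R \in C$.
Let $J$ be as in Lemma \ref{local}, and let $\Phi \subset \Omega$ be the orbit belonging to $R$.
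Its length is $q=q(C)$.
By Remark \ref{general line}, $J$ is intransitive on $\Omega$ and on $\Omega'$.
So $q \le 5$, and $J$ does not contain the alternating group on four points of $\Omega$.
Since $R$ is a smooth point of $C$ and $R \notin \Gamma$, Lemma \ref{local}(2) gives:
\begin{itemize}
\item[($**$)] $J$ is transitive on $\Phi \times \Phi'$ for every other orbit $\Phi'$ in $\Omega$ or $\Omega'$.
\end{itemize}

We show that $q=2$.
If $q=5$, then $J$ has an orbit of length five on $\Omega'$, and ($**$) gives $25 \mid 720$.
If $q=4$, then $J \supset A_4$ by Lemma \ref{local}(3).
Let $q=p=3$.
By Lemma \ref{local}(4), some orbit on $\Omega'$ has length divisible by three.
So $9$ divides $|J|$ by ($**$), and $J$ has two orbits of length three on each set.
By Lemma \ref{divisible}, $C^*=\Gamma^*=O^*$ for a point $O$.
The branch curve of $W^+$ has positive even degree, so by ($*$) it is $O^* \cup S^*$ with ${\rm mult}_SC \ge 4$.
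Then ${\rm mult}_OC \le 2$, and since $\ell \cdot C$ is divisible by three, $O \notin C$.
So $O^*$ has even multiplicity $n_C=\deg\pi_O=6$ in $\mathcal D_C$, a contradiction.
Thus $q(C)=2$, and by symmetry $q(\Gamma)=2$.

Let $\Phi=\{1,2\}$, and let $\bar J$ be the group induced by $J$ on $\{3,4,5,6\}$.
Suppose that $\bar J$ is cyclic.
As a group of rotations, it then fixes a vector $v \ne 0$.
Consider the faces whose outer normals are not orthogonal to $v$.
The sign of the inner product with $v$ maps them equivariantly onto $\Phi$, against ($**$).
So $\bar J$ is not cyclic.
By Fact \ref{contact}, $p=2$.
Lemma \ref{local}(4) excludes $\bar J=S_3, S_4$, and $\bar J=A_4$ would give $J \supset A_4$.
Two cases remain.

(A) {\it $\bar J$ is a transitive $2$-group.}
Then $\ell \cdot C=2R+4R'$.
By Remark \ref{general line}, $C$ is strange, and its center $O$ is a quadruple point with the single branch $R'$.
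Since $\pi_O$ is inseparable of degree two, $C$ is parametrized by $(u^2:u^6+\varepsilon u^5+\cdots:1)$, with $R'$ at $u=\infty$.
The projection from a general point of $\ell$ has the expansion $u^4+\varepsilon u^3+\cdots$ at $R'$.
Its local Galois group lies in $\bar J$, so the local extension is a tower of two wild quadratic extensions.
Its different exponent is therefore at least $2+2\cdot 2=6$.
For $\varepsilon \ne 0$ the exponent is four.
So $\varepsilon=0$, and $C$ is a special sextic.

(B) {\it $\bar J=\langle(34),(56)\rangle$, after renumbering.}
By Lemma \ref{divisible}, $C$ is strange, with center $O$, say.
By ($**$), $J$ is either $\langle(12),(34),(56)\rangle$ or its subgroup of even elements.
The orbits on $\Omega'$ have lengths $4, 2$ or $4, 1, 1$ respectively.
By Remark \ref{general line}, the branch belonging to the orbit of length four is centered at $O$.
So ${\rm mult}_O\Gamma \ge 4$, and by ($*$) the branch locus of $W$ is $C^* \cup \Gamma^*$.

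If the lengths are $4, 2$, then $\Gamma^*=O^*$ and $\Gamma$ is in case (A).
So $\Gamma$ is a special sextic with no cusp other than $O$; that is, its parameter $\alpha$ is zero.
By Proposition \ref{sextic}(3) and Lemma \ref{transitive}, $C$ is the special sextic associated with $\Gamma$ there.

If the lengths are $4, 1, 1$, then $\Gamma^* \ne O^*$.
We apply the above analysis to $\Gamma$.
Case (A) would give a second quadruple point of $\Gamma$, and case (B) with lengths $4, 2$ would give $\Gamma^*=C^*$.
Hence the inertia groups along both $C^*$ and $\Gamma^*$ lie in $A_6$.
By purity, $W^+$ is then an \'etale double covering of the plane, which is impossible.
\end{proof}

\begin{theorem} \label{non-uniform}
Let $C$ be an irreducible plane curve of degree $d \ge 4$ with at least one uniform outer point.
Then almost all inner points are uniform.
There are infinitely many non-uniform points if and only if at least one of the following holds.
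\begin{itemize}
\item[(a)] The discriminant covering has one of the forms {\rm (\ref{special})}.
\item[(b)] $p=2$, and $C$ is an additive quartic.
\item[(c)] $p=2$, and $C$ is a special sextic.
\end{itemize}
If neither {\rm (b)} nor {\rm (c)} holds, then almost all non-uniform points lie on a single line or conic, and satisfy $G_P=A_d$.
\end{theorem}

\begin{proof}
By Lemma \ref{normal}, $G_P$ is a fixed normal subgroup of $S_{d-1}$ for almost all $P \in C$.
If this subgroup were proper, it would lie in $A_{d-1}$, and $C$ would be exceptional for $W^+$.
This contradicts Lemma \ref{double}.

Each of (a), (b), (c) gives infinitely many non-uniform points, by Lemma \ref{double} and Theorem \ref{decomposable}.
Conversely, let $\Gamma \ne C$ be an exceptional curve for $W$, of degree $e$.
By Theorem \ref{splitting} and Lemma \ref{normal}, $\Gamma \prec W$, and for almost all $P \in \Gamma$ the group $G_P=N \ne S_d$ is normal in a point stabilizer $H$ of $\Omega_\Gamma$.

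If $e \le 2$, then $H=S_d$ or $A_d$, so $N$ is a transitive normal subgroup of $A_d$.
Hence $\Gamma$ is the unique exceptional curve of $W^+$, and (a) holds.
Moreover $N=A_d$, unless $d=4$ and $N$ is the Klein four-group.
In that case (b) holds, by Theorem \ref{decomposable}.

If $e \ge 3$, then $\Omega_\Gamma$ is one of the four actions in Fact \ref{actions}, by Lemma \ref{transitive}.
For $(d,e)=(4,3)$ or $(6,10)$, the group $H$ is imprimitive on $\Omega_C$, and Theorem \ref{decomposable} gives (b) or (c).
For $(d,e)=(6,6)$, Proposition \ref{twin} gives (c).
Finally, let $(d,e)=(5,6)$.
Then $W_\Gamma=W$, and the stabilizer $S_4$ of a point of $\Omega_C$ is imprimitive on $\Omega_\Gamma$.
By Lemma \ref{normal}, almost all points of $C$ are decomposable for the sextic $\Gamma$.
So $\Gamma$ is special by Theorem \ref{decomposable}, while $G(\Gamma) \cong S_5$.
This contradicts Proposition \ref{sextic}(2).
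\end{proof}

\begin{remark}
If $p=0$, then $n_C=1$ and $\deg C^* \ge 3$.
So (a) fails, and we recover the theorem of Pirola and Schlesinger for plane curves of degree at least four.
At the other extreme, let $p=2$ and let $C$ be the sextic $(u^2:u^6+u:1)$.
The proof of Proposition \ref{sextic} shows that its exceptional curves, other than $C$, are a conic, a sextic and a curve of degree ten.
Thus every doubly transitive action of $S_6$ is realized.
\end{remark}

\begin{example}
Both forms in (a) occur in arbitrarily large degree for every odd prime $p$.

(1) Let $d \ge 5$ be an odd multiple of $p$, and let $C$ be parametrized by $(t^2:t^d:1)$.
The cusp at $t=0$ gives a transposition, so $G(C)=S_d$.
The discriminant of $t^d+at^2+b$ is a constant times $a^db$.
Hence $G_P=A_d$ for almost all points of a line.

(2) Let $m \ge 3$ be odd and prime to $p$, and let $C$ be parametrized by $(t^m+t^p:t^{m+p}:1)$.
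The polynomial
$$ t^{m+p}+a(t^m+t^p)+b=(t^m+a)(t^p+a)+b-a^2 $$
has derivative $mt^{m-1}(t^p+a)$.
Its discriminant is a constant times $b^{m-1}(b-a^2)^p$, which is not a square.
A general line with $b=a^2$ gives a $p$-cycle with $m \ge 3$ fixed points, so $G(C)=S_d$ by Jordan's theorem \cite[Theorem 13.9]{wielandt}.
Hence $G_P=A_d$ for almost all points of a conic.
\end{example}

\section{Curves with infinitely many quasi-Galois points}
We return to an arbitrary irreducible curve $C$ of degree $d \ge 4$.

\begin{theorem} \label{outer qG}
There are infinitely many outer quasi-Galois points if and only if $C$ is additive.
\end{theorem}

\begin{proof}
The if part is Proposition \ref{additive}.
For the converse, we can assume by Fact \ref{Galois points} that almost all of these points are not Galois.
Then they are decomposable.
The group $G[P]$ is determined by the permutation group $G_P$, so in Section 5 we can choose $\Gamma$ and $f$ such that $f$ is a Galois covering.
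By Propositions \ref{fixed fiber} and \ref{no fixed fiber}, $C$ is additive.
\end{proof}

\begin{theorem} \label{inner qG}
There are infinitely many inner quasi-Galois points if and only if one of the following holds.
\begin{itemize}
\item[(1)] $C$ is additive, and the polynomials $\varphi_i-\varphi_i(0)$ can be taken to be $\mathbb F_q$-linear for some $q \ge 3$.
(The last condition is automatic if $p \ne 2$.)
\item[(2)] $p=2$, and $C$ has a birational parametrization $(\psi_0(t)/t:\psi_1(t)/t:\psi_2(t)/t)$ with additive polynomials $\psi_i$.
\end{itemize}
\end{theorem}

\begin{proof}
The projection from the point with parameter $s$ is preserved by $t \mapsto \zeta t+(1-\zeta)s$, $\zeta \in \mathbb F_q^\times$, in case (1), and by $t \mapsto t+s$ in case (2).

We prove the only-if part.
Since $G[P] \cap G[P']=\{1\}$ for $P \ne P'$, the group ${\rm Aut}(\hat C)$ is infinite, and $\hat C$ has genus at most one.
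There are a prime $r$ and an irreducible curve $T \subset {\rm Aut}(\hat C)$ of elements $\sigma_t$ of order $r$, such that $\sigma_t \in G[s(t)]$ for an inner point $s(t)$ moving with $t$.
The map $s$ is rational, since $s(t)$ is the common point of the lines joining $x$ and $\sigma_t(x)$ for $x \in C$.
The maps $(x,t) \mapsto (x, \sigma_t(x))$ and $(x,t) \mapsto (x, s(t))$ have the same composite with the secant map $C \times C \dashrightarrow \PD$.
Hence, for general $x$,
\begin{equation} \label{degrees}
\deg s=\deg(t \mapsto \sigma_t(x)).
\end{equation}

Let $\hat C$ be elliptic.
Then $\sigma_t(x)=\iota(x)+t$ for a fixed group automorphism $\iota$, and $\deg s=1$.
The fibers of $\pi_s$ have sum $\Lambda-s$, where $\Lambda$ is a constant.
Their invariance gives $(d-1)t=(1-\iota)(\Lambda-s(t))$.
So $(d-1)^2=\deg(1-\iota) \le 4$, which is false.
Therefore $\hat C=\PP^1$.

Since ${\rm PGL}_2$ is affine, there is a place of $K(T)$ at which $\sigma_t$ has no limit.
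Let $S \in C$ be the limit of $s(t)$ there, and let $m={\rm mult}_SC$.
The corresponding Gauss valuation of $K(T)(x)$ is not fixed by $\sigma_t$.
Its $r$ conjugates have the same restriction to $K(T)(\pi_{s(t)})$, and each has residue degree $\deg\pi_S=d-m$.
Hence $r(d-m) \le d-1$.

For general $t$, the fiber of $\pi_{s(t)}$ through $S$ is $D+D'$, where $D$ has degree $m$ and lies over $S$, and $\deg D'=d-1-m<(d-1)/r$.
So some orbit of $\sigma_t$ lies in the support of $D$.
As $T$ is irreducible, all $\sigma_t$ have a common orbit, on which they act in the same way.
This orbit has at most two points.
Hence, in suitable coordinates, $\sigma_t(x)=\zeta x+t$ or $\sigma_t(x)=t/x$.

By (\ref{degrees}), $t=\mu(s)$ for a M\"obius transformation $\mu$.
Put $z=\sigma_t(x)$.
For general $x$, the automorphism $s \mapsto z$ belongs to $G[x]$.
It has order less than $d$, so its invariant ${\rm tr}^2/\det$ does not depend on $x$.
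This forces $\mu$ to be affine in the first case, and a multiple of $1/s$ in the second.
After a scaling, we have
$$ z=\zeta x+\eta s+c \quad (\zeta\eta \ne 0), \qquad \mbox{or} \qquad xsz=1. $$

Let $\varphi$ be a vector of coprime polynomials, of maximal degree $d$, which parametrizes $C$.
For general $s$, the components of $\Psi(x,s)=\varphi(x) \wedge \varphi(s)/(x-s)$ span the base-point-free pencil of degree $d-1$ which defines $\pi_s$.
An element of $G[s]$ acts on this pencil by a scalar.
We find the scalar by evaluating at a finite fixed point; for a translation it is $1$.
In the first case we get $\Psi(z,s)=\Psi(x,z)=\Psi(x,s)$.
In the second case, $d-1=2n$ is even, $\Psi(z,s)=(z/x)^n\Psi(x,s)$, and $\Psi(x,z)=(z/s)^n\Psi(x,s)$.
These identities determine $\varphi(z)$ as a linear combination of $\varphi(x)$ and $\varphi(s)$.
Namely,
\begin{equation} \label{functional}
(x-s)h(z)=(z-s)h(x)+(x-z)h(s)
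\end{equation}
for each component $h$ of $\varphi$ in the first case, and of $x^{-n}\varphi$ in the second.

In the second case, a term $x^j$ of $h$ with $j \ne 0, 1$ contributes to (\ref{functional}) the six monomials with exponents $\{j, 1, 0\}$.
Modulo $xsz=1$, cancellation occurs only between $j=2$ and $j=-1$.
So $h$ lies in the span of $x^{-1}, 1, x, x^2$, and $d \le 3$.
Thus we are in the first case.
Put $\chi=\zeta+\eta-1$.

Assume that $\chi \ne 0$.
After a translation, $c=0$.
The part of top degree in (\ref{functional}) gives
$$ (\zeta x+\eta s)^d=\zeta x^d+\eta s^d+\chi\sum_{0<j<d}x^{d-j}s^j. $$
Hence $\zeta^{d-1}=\eta^{d-1}=1$ and $d\zeta=d\eta=\chi$.
It follows that $\zeta=\eta$, and that $\binom{d}{j}=d \ne 0$ in $K$ for $0<j<d$.
Taking $j=2, 3$, we find $d-1=2$ and $d-2=3$ in $K$.
So $p=2$, and $\chi=\zeta=\eta=1$.
Now (\ref{functional}) says that $xh(x)$ is additive, and we have (2).

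Assume that $\chi=0$.
Then (\ref{functional}) becomes
$$ h(\zeta x+\eta s+c)=\zeta h(x)+\eta h(s)+c\,\frac{h(x)-h(s)}{x-s}. $$
Take $h=x^d+h_1x^{d-1}+\cdots$ in the span of the components.
The part of degree $d$ shows that $d$ is a power of $p$ and that $\zeta^{d-1}=1$.
The part of degree $d-1$ gives $h_1(-\eta/\zeta)^j=c$ for $j=1, 2$.
Since $\eta \ne -\zeta$, we have $c=0$.
Then $h-h(0)$ is additive and $\mathbb F_p(\zeta)$-linear for each component $h$.
As $\zeta \ne 0, 1$, we have (1).
\end{proof}

\end{document}
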